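\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TTheorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\AAAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{A short computation of integral Chow rings of toric stacks}
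\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iwanari's theorem that the integral Chow ring of a
toric stack is its Stanley--Reisner ring. Starting from the logarithmic
definition, we present the stack as a quotient, by a split torus, of the
complement of some coordinate subspaces. Each subspace gives one relation.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth quotient stack has a Chow ring with integer coefficients
(\cite{EG}, \cite{KR}, \cite{TO}). This ring detects stabilizers, and it can be
nonzero in every degree. For toric varieties it has a classical presentation
(cf.\ \cite{D}, \cite{FS}).

\begin{TTheorem}[Jurkiewicz, Danilov, Fulton--Sturmfels]
The Chow ring of a smooth toric variety is the Stanley--Reisner ring of its fan.
\end{TTheorem}

Iwanari attached to every stacky fan a moduli stack of log structures, called a
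toric stack (\cite{I1}, \cite{I2}), and extended the presentation to these
stacks in \cite{I3}. Our aim is a simpler proof of his result.

\begin{TTheorem}[cf.\ Theorem~\ref{main}]
Let $\XXX$ be the toric stack of a stacky fan $(\Delta,\Delta^0)$ over a field
$k$. The classes of the torus-invariant divisors define an isomorphism of graded
rings
\[
\SR_{(\Delta,\Delta^0)}\stackrel{\sim}{\longrightarrow}A^*(\XXX).
\]
It sends the product of the variables indexed by the rays of a cone $\sigma$ to
the class of the invariant substack $\VVV(\sigma)$.
\end{TTheorem}

In \cite{I3} the field is algebraically closed of characteristic zero and the
rays span the ambient vector space. We need neither hypothesis.

The shortest earlier route that we know has three steps.
\begin{enumerate}
\item[(A)] Identify $\XXX$ with a Cox quotient $[W/G]$, where $W$ is open in an
affine space and $G$ is a possibly disconnected diagonalizable group. In
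\cite[Section 1]{I3} this is done by proving that the quotient is separated,
finding its coarse moduli space and its stabilizers, and appealing to the
characterization of toric stacks in \cite[Theorem 1.3]{I2}, which rests on
logarithmic purity. See also \cite[Section 6]{P}.
\item[(B)] Compute $A^*_G(\Spec k)$. This gives the linear relations.
\item[(C)] Excise the complement of $W$. This gives the monomial relations.
\end{enumerate}
The combination of (B) and (C) is due to Edidin and More
\cite[Proposition 2.2]{EM}, and it replaces the longer calculation with
auxiliary toric varieties in \cite[Section 2]{I3}. Coleman and Edidin \cite{CE}
and Suzuki \cite{Su} extended it to wider classes of stacks, with torus factors
allowed in \cite{Su}. These papers define a toric stack to be a quotient, so
they do not treat (A).

We do not use $G$. Let $T$ be the dense torus, and let $H$ be the split torus
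with one factor for each ray. We show that
\[
\XXX\cong[(W\times T)/H].
\]
This simplifies the proof in two places. First, the isomorphism is given by a
formula: once generators of the log structure are chosen, an object of $\XXX$ is
just a point of $W\times T$. So the geometry in (A) is not needed, nor is any
earlier theorem on toric stacks, including their algebraicity. Second,
$W\times T$ is itself a complement of coordinate subspaces. So (B) disappears,
and (C), applied to a split torus, gives both kinds of relations.

What we contribute is this direct identification and its use to merge (B) into
(C). The ingredients have earlier sources. The excision argument
(Lemma~\ref{excision}) is that of \cite{EM} and \cite[Proposition 2.1]{CE}, and
Suzuki removes coordinate hyperplanes in the same way to handle torus factors.
Written in terms of line bundles, the objects of $[(W\times T)/H]$ are the
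collections of \cite{C} and \cite{I3}. Passing from a log structure to a torsor
of generators is a standard device (\cite[Complement 1]{K},
\cite[Section 5]{O}); related descriptions of toric stacks by charts appear in
\cite{I1} and \cite{Sa}. Obtaining linear relations from a torus bundle is
familiar from the computation of $A^*(B\mu_l)$ (cf.\ \cite{TO}) and from
\cite[Section 2.3]{B}.

Section 1 establishes the quotient presentation. Section 2 deduces the theorem
and ends with examples.

\vspace{2mm}

{\bf Notations And Conventions.}
We work over an arbitrary field $k$. Let $N=\ZZ^d$, let $M$ be its dual, and put
$T=\Spec k[M]$. A stacky fan $(\Delta,\Delta^0)$ amounts to a finite simplicial
fan $\Delta$ in $N_{\RR}$ and a vector $n_\rho=l_\rho v_\rho$ on each ray
$\rho$. Here $v_\rho$ is the primitive vector, and the integer $l_\rho\ge1$ is
the level. We write $\Delta(1)$ and $\sigma(1)$ for the sets of rays of $\Delta$
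and of a cone $\sigma$. The monoid $P_\sigma=\sigma^\vee\cap M$ is finitely
generated, and it generates the group $M$. Since $\sigma$ is simplicial:
\begin{enumerate}
\item[($\dagger$)] For each $\rho\in\sigma(1)$, some $m\in P_\sigma$ is positive
on $n_\rho$ and zero on the other rays of $\sigma$.
\end{enumerate}
For a family $z=(z_\rho)_{\rho\in\Delta(1)}$ in a commutative group and $m\in M$,
we put
\[
z^m=\prod_{\rho\in\Delta(1)}z_\rho^{\langle m,n_\rho\rangle}.
\]

Log structures $\alpha:\MMM\to\OO_Y$ are taken on the \'etale site. We write
$\MMM$ multiplicatively and $\Mbar=\MMM/\OO_Y^*$ additively, and a bar denotes
the image in $\Mbar$. We use two consequences of the definitions in
\cite[Sections 1 and 2]{K}.
\begin{enumerate}
\item[(L1)] If $\MMM$ is fine, then $\MMM\subset\MMM^{\gp}$, and the kernel of
$\MMM^{\gp}\to\Mbar^{\gp}$ is $\OO_Y^*$. Hence a morphism of fine log structures
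that is bijective on the stalks of $\Mbar$ is an isomorphism.
\item[(L2)] Given functions $x_1,\dots,x_n$ on $Y$, the log structure $\MMM_x$
associated to $x:\NN^n\to\OO_Y$ is fine. It is initial among log structures
equipped with sections $z_i$ such that $\alpha(z_i)=x_i$. The stalk of $\Mbar_x$
at a geometric point $y$ is free on those $\bar z_i$ for which $x_i(y)=0$.
\end{enumerate}

\section{Framed objects}

We first recall the toric stack $\XXX=\XXX_{(\Delta,\Delta^0)}$ from
\cite[Section 2.1]{I2}.

\begin{Definition}\label{stack}
An object of $\XXX$ over a $k$-scheme $Y$ consists of a sheaf of submonoids
$\SSS$ of the constant \'etale sheaf $M_Y$, a fine log structure $\MMM$, and a
homomorphism $\eta:\SSS\to\MMM$, such that at each geometric point $y$:
\begin{enumerate}
\item[(a)] $\SSS_y=P_{\sigma_y}$ for a cone $\sigma_y\in\Delta$;
\item[(b)] $\Mbar_y$ is a free monoid with a basis
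$(e_{\rho,y})_{\rho\in\sigma_y(1)}$ for which
\[
\bar\eta(m)=\sum_{\rho\in\sigma_y(1)}\langle m,n_\rho\rangle\,e_{\rho,y}
\qquad(m\in P_{\sigma_y}).
\]
\end{enumerate}
Morphisms over $Y$ exist only between objects with the same $\SSS$. They are the
isomorphisms of log structures that commute with $\eta$. All these data glue, so
$\XXX$ is a stack for the \'etale topology.
\end{Definition}

\begin{Remark}
This is the definition of \cite{I2} written in coordinates. There, (b) is phrased
as follows, with $\sigma=\sigma_y$: the map $\bar\eta$ is the minimal free
resolution of $P_\sigma/(\sigma^\perp\cap M)$, followed by multiplication by the
levels. That resolution is the initial embedding into $\NN^{\dim\sigma}$ whose
image contains a positive multiple of every element. Any embedding with this
property identifies the real cones of the two monoids, so its coordinates are
positive integer multiples of the $v_\rho$, $\rho\in\sigma(1)$. The initial one
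is therefore $m\mapsto(\langle m,v_\rho\rangle)_\rho$, which gives (b). The two
further conditions listed in \cite{I2} are automatic. The Zariski and \'etale
stalks of $\SSS$ agree because \'etale maps are open, and by (b) the function
$\alpha\eta(m)$ is a unit at $y$ exactly when $m\in\sigma_y^\perp$.
\end{Remark}

The map $\pi:\XXX\to X_\Delta$ to the toric variety is given near $y$ by
$\alpha\eta:P_{\sigma_y}\to\OO_Y$. By the last sentence of the remark, it takes
$y$ into the orbit of $\sigma_y$. For the orbit closure $V(\sigma)$ of a cone
$\sigma$, put $\VVV(\sigma)=\pi^{-1}(V(\sigma))_{\mathrm{red}}$, and put
$\DDD_\rho=\VVV(\rho)$. Thus $y$ maps into $\VVV(\sigma)$ if and only if
$\sigma(1)\subset\sigma_y(1)$.

Call a subset of $\Delta(1)$ a {\it non-face} if it is not of the form
$\sigma(1)$ with $\sigma\in\Delta$. Let $W\subset\AAAA^{\Delta(1)}$ be the
complement of the subspaces $\{x_\rho=0,\ \rho\in C\}$, where $C$ runs over the
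non-faces. As $\Delta$ is simplicial, a point $x$ lies in $W$ exactly when
$\{\rho\mid x_\rho=0\}$ is the set of rays of a cone of $\Delta$. View a point
of $T(Y)$ as a homomorphism $t:M\to\OO_Y^*(Y)$, and let $H=\GG_m^{\Delta(1)}$
act on $W\times T$ by
\[
h\cdot(x,t)=\bigl((h_\rho x_\rho)_\rho,\ m\mapsto h^m\,t(m)\bigr).
\]

\begin{Theorem}\label{quot}
There is an isomorphism $\XXX\cong[(W\times T)/H]$ under which $\VVV(\sigma)$ is
defined by the equations $x_\rho=0$, $\rho\in\sigma(1)$.
\end{Theorem}

We shall exhibit $W\times T$ as an $H$-torsor over $\XXX$. By ($\dagger$), the
basis in (b) is unique, so it is preserved by isomorphisms and pullbacks. Put
$e_{\rho,y}=0$ for $\rho\notin\sigma_y(1)$.

\begin{Definition}
A {\it frame} of an object $(\SSS,\MMM,\eta)$ over $Y$ is a family
$z=(z_\rho)_{\rho\in\Delta(1)}$ in $\MMM(Y)$ such that $\bar z_\rho=e_{\rho,y}$
in $\Mbar_y$ for all $\rho$ and all geometric points $y$.
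\end{Definition}

\begin{Lemma}\label{frames}
The sheaf of frames of an object is an $H$-torsor over $Y$.
\end{Lemma}

\begin{proof}
By (L1), two frames differ by a unique section of $H$. It remains to find a frame
near a given geometric point $y$. Put $\sigma=\sigma_y$. Lift $e_{\rho,y}$ to
$z_\rho\in\MMM_y$ for $\rho\in\sigma(1)$, and put $z_\rho=1$ for the other rays.
Since $P_\sigma$ is finitely generated, there is an \'etale neighborhood $U$ of
$y$ on which the $z_\rho$ are defined, $P_\sigma\subset\SSS(U)$, and
\[
\bar\eta(m)=\sum_{\rho\in\sigma(1)}\langle m,n_\rho\rangle\,\bar z_\rho
\qquad(m\in P_\sigma).
\]
Let $u$ be a geometric point of $U$. Then $P_\sigma\subset P_{\sigma_u}$, so
$\sigma_u$ is a face of $\sigma$. For $\rho\notin\sigma(1)$ we get
$\bar z_\rho=0=e_{\rho,u}$. For $\rho\in\sigma(1)$, take $m$ as in ($\dagger$).
The displayed formula and (b) give
\[
\langle m,n_\rho\rangle\,\bar z_\rho=\bar\eta(m)
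=\langle m,n_\rho\rangle\,e_{\rho,u}
\]
in the free monoid $\Mbar_u$. Hence $\bar z_\rho=e_{\rho,u}$, and $z$ is a frame
on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quot}]
By Lemma~\ref{frames}, the stack of framed objects is an $H$-torsor over $\XXX$.
For the isomorphism it therefore suffices to identify this stack equivariantly
with $W\times T$.

Let $(\SSS,\MMM,\eta,z)$ be a framed object over $Y$. By (a) we have
$\SSS^{\gp}=M_Y$, so $\eta$ extends to $M_Y\to\MMM^{\gp}$. Put
\begin{equation}\label{coord}
x_\rho=\alpha(z_\rho),\qquad t(m)=z^m\,\eta(m)^{-1}\quad(m\in M).
\end{equation}
By (b) and (L1), each $t(m)$ lies in $\OO_Y^*$. The function $x_\rho$ vanishes
at $y$ exactly when $e_{\rho,y}\ne0$, that is,
\begin{equation}\label{cone}
\sigma_y(1)=\{\rho\mid x_\rho(y)=0\}.
\end{equation}
Thus $(x,t)\in(W\times T)(Y)$. This assignment is compatible with isomorphisms
and pullbacks, and replacing $z$ by $hz$ replaces $(x,t)$ by $h\cdot(x,t)$. We
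must show that every $(x,t)$ comes from a framed object, unique up to a unique
isomorphism.

{\it Existence.} Given $(x,t)$, define $\sigma_y$ by \eqref{cone}, and let
$(\MMM_x,z)$ be as in (L2). Let $\SSS\subset M_Y$ be the subsheaf that contains
$m$ exactly over the open set where all $x_\rho$ with $\langle m,n_\rho\rangle<0$
are invertible. Its stalks are the $P_{\sigma_y}$. Over that open set $z^m$ is a
section of $\MMM_x$, so we may put $\eta(m)=z^m\,t(m)^{-1}$. By (L2), condition
(b) holds and $z$ is a frame. This framed object gives back $(x,t)$.

{\it Uniqueness.} Suppose that $(\SSS',\MMM',\eta',z')$ also gives $(x,t)$. By
\eqref{cone} and (a), $\SSS'=\SSS$. By (L2), there is a unique morphism of log
structures $\MMM_x\to\MMM'$ taking $z$ to $z'$. On each stalk of $\Mbar_x$ it
takes a basis to a basis, so it is an isomorphism by (L1). It takes $\eta$ to
$\eta'$ by \eqref{coord}.

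Finally, by \eqref{cone}, the equations $x_\rho=0$, $\rho\in\sigma(1)$, define a
closed substack with the same points as $\VVV(\sigma)$. Both are reduced, so they
are equal.
\end{proof}

\section{The Integral Chow Ring}

Put $R=\ZZ[D_\rho,\ \rho\in\Delta(1)]$, with each variable in degree one. We
identify the character $h\mapsto\prod h_\rho^{a_\rho}$ of $H$ with the linear
form $\sum a_\rho D_\rho$.

\begin{Definition}[{\cite[Definition 2.1]{I3}}]
Let $I\subset R$ be the ideal generated by the forms
$\sum_\rho\langle m,n_\rho\rangle D_\rho$ for $m\in M$. Let $J\subset R$ be the
ideal generated by the monomials $\prod_{\rho\in C}D_\rho$ for all non-faces
$C$. The {\it Stanley--Reisner ring} is $\SR_{(\Delta,\Delta^0)}=R/(I+J)$.
\end{Definition}

\begin{Theorem}\label{main}
The assignment $D_\rho\mapsto c_1(\OO_{\XXX}(\DDD_\rho))$ defines an isomorphism
of graded rings $\SR_{(\Delta,\Delta^0)}\to A^*(\XXX)$. It sends
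$\prod_{\rho\in\sigma(1)}D_\rho$ to $[\VVV(\sigma)]$. If $\sigma,\tau\in\Delta$
span $\gamma\in\Delta$, then
$[\VVV(\sigma)]\cdot[\VVV(\tau)]=[\VVV(\sigma\cap\tau)]\cdot[\VVV(\gamma)]$.
In particular, when $\sigma$ and $\tau$ have no common ray,
\begin{equation}\tag{$*$}
[\VVV(\sigma)]\cdot[\VVV(\tau)]=[\VVV(\gamma)].
\end{equation}
\end{Theorem}

The absence of a common ray is implicit in \cite{I3}: it says that the two sides
of ($*$) have the same degree.

For a smooth $H$-variety $U$, the ring $A^*([U/H])$ is the equivariant Chow ring
$A^*_H(U)$, and it depends only on the stack (\cite[Section 5.3]{EG}). We use the
following basic properties (\cite[Sections 2 and 3]{EG}).
\begin{enumerate}
\item[(E1)] For every representation $E$ of $H$ we have
$A^*_H(E)=A^*_H(\Spec k)=R$. A character corresponds to the first Chern class of
the line bundle of that weight.
\item[(E2)] For a smooth invariant closed subvariety $Z\subset U$ of codimension
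$c$, the sequence
\[
A^{*-c}_H(Z)\to A^*_H(U)\to A^*_H(U\setminus Z)\to0
\]
is exact. The first map is $R$-linear by the projection formula, and the second
is a homomorphism of $R$-algebras.
\item[(E3)] The zero scheme of an invariant regular section of an equivariant
vector bundle represents its top Chern class.
\end{enumerate}

\begin{Lemma}[cf.\ \cite{EM}, \cite{CE}]\label{excision}
Let $H$ act diagonally on $\AAAA^n$ with weights $\chi_1,\dots,\chi_n$. For
$C\subset\{1,\dots,n\}$, let $L_C$ be the subspace where the coordinates indexed
by $C$ vanish, and put $\chi_C=\prod_{i\in C}\chi_i\in R$. Then $[L_C]=\chi_C$,
and for any subsets $C_1,\dots,C_r$ restriction gives
\[
A^*_H\bigl(\AAAA^n\setminus(L_{C_1}\cup\dots\cup L_{C_r})\bigr)
=R/(\chi_{C_1},\dots,\chi_{C_r}).
\]
\end{Lemma}

\begin{proof}
The $i$-th coordinate is an invariant section of the line bundle of weight
$\chi_i$, so $[L_C]=\chi_C$ by (E3). Let $U\subset\AAAA^n$ be an invariant open
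set. Restriction of Chow groups to an open set is surjective, so by (E1) the ring
$R$ surjects onto both $A^*_H(U)$ and $A^*_H(L_C\cap U)$. The push-forward from
$L_C\cap U$ to $U$ therefore has image $R\cdot[L_C\cap U]=\chi_C\,A^*_H(U)$. By
(E2),
\[
A^*_H(U\setminus L_C)=A^*_H(U)/(\chi_C).
\]
Start from $U=\AAAA^n$ and remove the subspaces one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a basis $m_1,\dots,m_d$ of $M$. The coordinates $x_\rho$ and $t_j=t(m_j)$
make $W\times T$ an open subset of $\AAAA^{\Delta(1)}\times\AAAA^d$. Here $H$ acts
on $x_\rho$ with weight $D_\rho$, and on $t_j$ with weight
$\sum_\rho\langle m_j,n_\rho\rangle D_\rho$. The complement of $W\times T$ is the
union of
\begin{itemize}
\item the hyperplanes $\{t_j=0\}$, whose classes generate $I$, and
\item the subspaces $\{x_\rho=0,\ \rho\in C\}$ with $C$ a non-face, whose classes
generate $J$.
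\end{itemize}
Theorem~\ref{quot} and Lemma~\ref{excision} now give
\[
A^*(\XXX)=A^*_H(W\times T)=R/(I+J),\qquad
[\VVV(\sigma)]=\prod_{\rho\in\sigma(1)}D_\rho .
\]
In particular $D_\rho=[\DDD_\rho]=c_1(\OO_{\XXX}(\DDD_\rho))$, so the isomorphism
is the stated one and does not depend on the basis. The product formula follows
from $\gamma(1)=\sigma(1)\cup\tau(1)$ and
$(\sigma\cap\tau)(1)=\sigma(1)\cap\tau(1)$.
\end{proof}

\begin{Remark}
Steps (A) and (B) of the introduction come out as consequences. If the rays span
$N_{\RR}$, the homomorphism $H\to T$, $h\mapsto(m\mapsto h^m)$, is faithfully
flat, and its kernel is the group $G$. Thus $T=H/G$ and $[(W\times T)/H]=[W/G]$.
Likewise $[T/H]=BG$, and Lemma~\ref{excision} for $T\subset\AAAA^d$ gives
$A^*(BG)=R/I$. A reader who takes $[W/G]$ as the definition of $\XXX$ can use
this remark in place of Theorem~\ref{quot}.
\end{Remark}

\begin{Example}
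Let $N=\ZZ$.
\begin{enumerate}
\item[(i)] Take a single ray of level $l$. Then $H=\GG_m$ acts on
$W\times T=\AAAA^2\setminus\{t=0\}$ with weights $1$ and $l$. Hence
$\XXX=[\AAAA^1/\mu_l]$ has Chow ring $\ZZ[D]/(lD)$, even when the characteristic
of $k$ divides $l$.
\item[(ii)] Take both rays, with generators $a$ and $-b$. We remove $\{t=0\}$ and
$\{x_1=x_2=0\}$ from $\AAAA^3$ and obtain
\[
A^*(\XXX)=\ZZ[D_1,D_2]/(aD_1-bD_2,\ D_1D_2).
\]
For coprime $a$ and $b$, the substitution $D_1=bs$, $D_2=as$ identifies this with
$\ZZ[s]/(ab\,s^2)$, the ring found in \cite{I3} for the weighted projective line.
\end{enumerate}
\end{Example}

\begin{thebibliography}{99}

\bibitem{B}
M. Brion,
Equivariant Chow groups for torus actions,
Transform. Groups 2 (1997), 225--267.

\bibitem{CE}
T. Coleman and D. Edidin,
Inertial Chow rings of toric stacks,
Manuscripta Math. 156 (2018); arXiv:1612.07107.

\bibitem{C}
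D. Cox,
The functor of a smooth toric variety,
Tohoku Math. J. (2) 47 (1995), 251--262.

\bibitem{D}
V. I. Danilov,
The geometry of toric varieties,
Uspekhi Mat. Nauk 33:2 (1978), 85--134.

\bibitem{EG}
D. Edidin and W. Graham,
Equivariant intersection theory,
Invent. Math. 131 (1998), 595--634.

\bibitem{EM}
D. Edidin and Y. More,
Integration on Artin toric stacks and Euler characteristics,
Proc. Amer. Math. Soc. 141 (2013); arXiv:1201.2104.

\bibitem{FS}
W. Fulton and B. Sturmfels,
Intersection theory on toric varieties,
Topology 36 (1997), 335--353.

\bibitem{I1}
I. Iwanari,
Logarithmic geometry, minimal free resolutions and toric algebraic stacks,
Publ. Res. Inst. Math. Sci. 45 (2009); arXiv:0707.2568.

\bibitem{I2}
I. Iwanari,
The category of toric stacks,
Compos. Math. 145 (2009); arXiv:math/0610548.

\bibitem{I3}
I. Iwanari,
Integral Chow rings of toric stacks,
Int. Math. Res. Not. (2009); arXiv:0705.3524.

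\bibitem{K}
K. Kato,
Logarithmic structures of Fontaine--Illusie,
in Algebraic Analysis, Geometry, and Number Theory,
Johns Hopkins Univ. Press (1989), 191--224.

\bibitem{KR}
A. Kresch,
Cycle groups for Artin stacks,
Invent. Math. 138 (1999), 495--536.

\bibitem{O}
M. Olsson,
Logarithmic geometry and algebraic stacks,
Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003), 747--791.

\bibitem{P}
F. Perroni,
A note on toric Deligne--Mumford stacks,
Tohoku Math. J. (2) 60 (2008); arXiv:0705.3823.

\bibitem{Sa}
M. Satriano,
Canonical Artin stacks over log smooth schemes,
Math. Z. 274 (2013); arXiv:0911.2059.

\bibitem{Su}
S. Suzuki,
The integral Chow ring of smooth non-strict toric stacks,
preprint (2026), arXiv:2604.01677.

\bibitem{TO}
B. Totaro,
The Chow ring of a classifying space,
in Algebraic K-Theory, Proc. Sympos. Pure Math. 67,
Amer. Math. Soc. (1999), 249--281.

\end{thebibliography}
\end{document}
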